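# Maximum-norm a posteriori error estimates for convection–diffusion problems with general domains and flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demlow, Franz and Kopteva proved maximum-norm a posteriori estimates for convection-dominated problems, assuming Green's function bounds known only for axis-parallel flow in a box. We prove these bounds on every Lipschitz polygon or polyhedron, for every Lipschitz flow, under the necessary condition of uniform $L^\infty$ stability. We also strengthen the a posteriori theorem. The mesh-dependent error measure becomes a mesh-independent norm, and the logarithmic factor is reduced. For Galerkin elements of degree at least two on quasi-uniform meshes, the logarithm disappears. Finally, we give an explicit estimator that is reliable and, up to one logarithm, efficient for the maximum norm alone.

## 1. Setting and previous results

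Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded polyhedral Lipschitz domain, and let $0<\varepsilon\le1$. Consider
$$Lu:=-\varepsilon\Delta u+\operatorname{div}(au)+bu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .$$
Here $b,f\in L^\infty(\Omega)$, and $a$ is Lipschitz, extended to a bounded Lipschitz field on $\mathbb R^n$. Let $\Lambda\ge1$ bound $\|a\|_\infty$, $\operatorname{Lip}a$ and $\|b\|_\infty$. Put $c=b+\operatorname{div}a$ and
$$\mathcal B(w,v)=\varepsilon(\nabla w,\nabla v)+(a\cdot\nabla w+cw,v),\qquad L^*v=-\varepsilon\Delta v-a\cdot\nabla v+bv .$$
We write $X_t$ for the flow of $-a$, and $\|\cdot\|_{q,D}$ for the $L^q(D)$ norm.

Assume that the problem is uniquely solvable in $H_0^1(\Omega)$. Its stability constant
$$K=\|L^{-1}\|_{L^\infty\to L^\infty}$$
is then finite [GT, Theorem 8.15]. Set $\kappa=1+K$.

Let $\mathcal T$ be a conforming shape-regular simplicial mesh, with diameters $h_T$, element patches $\omega_T$ and $\underline h=\min h_T$. Let $S_h\subset H_0^1(\Omega)$ be the Lagrange space of degree $p\ge1$. For an approximation $u_h$, put $e=u-u_h$ and
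$$\langle\mathcal R,w\rangle=(f,w)-\mathcal B(u_h,w)=\mathcal B(e,w),\qquad w\in H_0^1(\Omega).$$
If $u_h\in S_h$, then
$$\langle\mathcal R,w\rangle=\sum_T\int_TRw-\varepsilon\sum_E\int_EJw, \tag{1}$$
where $R=f-Lu_h$ elementwise and $J$ is the jump of the normal derivative across the interior face $E$. Let $R_T$ be the $L^2(T)$ projection of $R$ onto $\mathbb P^{p-1}$. For a parameter $\ell\ge1$, define
$$\alpha_T=\min\{1,\ell h_T^2/\varepsilon\},\qquad \beta_T=\min\{\sqrt\varepsilon,\ell h_T\},$$
$$\eta_\ell=\max_T\big(\alpha_T\|R\|_{\infty,T}+\beta_T\|J\|_{\infty,\partial T\setminus\partial\Omega}\big),\qquad \operatorname{osc}_\ell=\max_T\alpha_T\|R-R_T\|_{\infty,T}.$$
Constants in $\lesssim$ depend only on $n,\Omega,\Lambda,p$ and the shape regularity.

**The best previous result.** Let $n\in\{2,3\}$ and $\ell_h=1+\ln(2+\varepsilon/\underline h)+|\ln\varepsilon|$. Take smooth coefficients with $|a|>0$, $b\ge0$ and $b+\frac12\operatorname{div}a\ge0$. For the Galerkin solution, Demlow, Franz and Kopteva [DFK, Theorem 1] proved
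$$\|e\|_\infty+\ell_h^{-1}|a\cdot\nabla e|_*+\operatorname{osc}_{\ell_h}\lesssim\eta_{\ell_h}\lesssim\ell_h\|e\|_\infty+|a\cdot\nabla e|_*+\operatorname{osc}_{\ell_h},$$
where $|\cdot|_*$ is a mesh-dependent seminorm. They also treat stabilized methods. Their theorems **assume** that the Green's function $G=G(x,\cdot)$ satisfies, uniformly in $x\in\Omega$, $\rho>0$ and $\varepsilon$,
$$\|G\|_1+\sqrt\varepsilon\,\|\nabla G\|_1\le C, \tag{G1}$$
$$\|\nabla G\|_{1,\Omega\cap B(x,\rho)}\le C\rho/\varepsilon, \tag{G2}$$
$$\|D^2G\|_{1,\Omega\setminus B(x,\rho)}\le C\varepsilon^{-1}\big(\ln(2+\varepsilon/\rho)+|\ln\varepsilon|\big). \tag{G3}$$

Franz and Kopteva [FK] proved these bounds for nonvanishing axis-parallel flow in a square or cube. In [DFK] they are conjectured for more general domains, including those with reentrant corners, and under the weaker condition $|a|+b>0$. To my knowledge, both questions have remained open. The reaction–diffusion case $a=0$ on general polyhedra is due to Demlow and Kopteva [DK].

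## 2. New results

### The residual estimator

In analogy with Verfürth's energy-norm theory [V], define the mesh-independent norms
$$\|\varphi\|_+=\|\varphi\|_1+\sqrt\varepsilon\|\nabla\varphi\|_1+\varepsilon\|D^2\varphi\|_1,\qquad \|F\|_-=\sup_{0\ne\varphi\in C_c^\infty(\Omega)}\frac{|\langle F,\varphi\rangle|}{\|\varphi\|_+},$$
$$\mathcal N(e)=\|e\|_\infty+\|a\cdot\nabla e\|_- .$$
Put $r_k=2^{-k}\sqrt\varepsilon$ for integers $k\ge0$, and
$$\ell_1=1+\ln_+(\sqrt\varepsilon/\underline h),\qquad \ell_2=\max\big\{1,\ \#\{k:\ r_{k+1}<h_T\le r_k\text{ for some }T\}\big\}.$$
Then $\ell_2\lesssim\ell_1\le\ell_h$. Moreover, $\ell_1=1$ if $\underline h\ge\sqrt\varepsilon$, and $\ell_2$ is bounded on quasi-uniform meshes.

**Theorem 1.**

(a) *Let $u_h\in S_h$ be a Galerkin solution. Suppose that $\ell\ge\ell_1$, or that $p\ge2$ and $\ell\ge\ell_2$. Then*
$$\mathcal N(e)+\operatorname{osc}_\ell\lesssim\kappa\,\eta_\ell,\qquad \eta_\ell\lesssim\ell\,\mathcal N(e)+\operatorname{osc}_\ell .$$

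(b) *Let $u_h\in S_h$ be a streamline-diffusion solution, that is,*
$$\langle\mathcal R,v_h\rangle+\sum_T\delta_T\int_TR\,a\cdot\nabla v_h=0\qquad(v_h\in S_h),$$
*where $0\le\delta_T\lesssim h_T^2/\varepsilon$ and $\delta_T\|a\|_{\infty,T}\lesssim h_T$. Then $\|e\|_\infty\lesssim\kappa\,\eta_{\ell_1}$.*

### An estimator for the maximum norm alone

Let $Q=[-\frac12,\frac12]^n$, and let $\phi=1_Q*1_Q*1_Q$ be the quadratic B-spline. For a kernel $g$, write $g_r=r^{-n}g(\cdot/r)$. On the open set $\Omega_k=\{z:z+3r_kQ\subset\Omega\}$, define the averaged residual
$$\mathcal R_k(z)=\langle\mathcal R,\phi_{r_k}(\cdot-z)\rangle .$$
Let
$$\Theta_k=\sup\Big|\int_0^t\mathcal R_k(X_sz)\,ds\Big|,$$
where the supremum is over streamline arcs $\{X_sz:0\le s\le t\}\subset\Omega_k$ with $t\le4^{-k}$. If $\Omega_k$ is empty, set $\Theta_k=0$.

**Theorem 2.** *For every $u_h\in H_0^1(\Omega)\cap L^\infty(\Omega)$,*
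$$\sup_k\Theta_k\lesssim\|e\|_\infty\lesssim\kappa\sum_{k\ge0}\Theta_k. \tag{2}$$
*For $u_h\in S_h$, let $N$ be the least index with $r_N\le\min\{\varepsilon,\underline h\}$, and set*
$$\Theta=\sum_{k=0}^N\Theta_k+\frac{r_N^2}{\varepsilon}\|R\|_\infty+r_N\|J\|_\infty .$$
*Then*
$$\kappa^{-1}\|e\|_\infty\lesssim\Theta\lesssim\ell_h\|e\|_\infty+\frac{r_N^2}{\varepsilon}\max_T\|R-R_T\|_{\infty,T}. \tag{3}$$

No convective error term appears, and $u_h$ may come from any method. The oscillation weight in (3) is at most $\min\{\varepsilon,\underline h^2/\varepsilon\}$. The estimator $\Theta$ involves only the residual and the streamlines. It is more expensive than $\eta_\ell$, and I do not analyse its cost. Proposition 5(c) shows that no patch-local estimator can satisfy (3).

### The Green's function and the stability constant

**Theorem 3.** *For $n\in\{2,3\}$, the bounds (G1)–(G3) hold with $C\lesssim\kappa$. Also $\|a\cdot\nabla G\|_1\lesssim\kappa(1+|\ln\varepsilon|)$.*

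Since $K=\sup_x\|G(x,\cdot)\|_1$, the hypothesis of [DFK] is therefore equivalent to the boundedness of $K$. This can be checked from the coefficients.

**Proposition 4.** *Fix $a$ and $b$. Suppose there are $t_0>0$ and a Lipschitz function $c_0$, with $c_0\le c$ in $\Omega$, such that*
$$\int_0^{t_0}c_0(X_tz)\,dt>0\quad\text{whenever }\{X_tz:0\le t\le t_0\}\subset\overline\Omega. \tag{4}$$
*Then, for all sufficiently small $\varepsilon$, the problem is uniquely solvable and $K$ is bounded independently of $\varepsilon$. If $b+\frac12\operatorname{div}a\ge0$, this holds for all $\varepsilon\in(0,1]$. Condition (4) holds in each of these cases:*

1. *$\operatorname{ess\,inf}c>0$, with no restriction on zeros of $a$ or closed streamlines;*
2. *every trajectory of $X_t$ leaves $\overline\Omega$;*
3. *$n=2$, $\Omega$ is simply connected, and $a$ has no zero in $\overline\Omega$.*

In particular, under the standing assumptions of [DFK], their Green's function hypothesis is automatic on every simply connected polygon.

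**Proposition 5.**

(a) *Neither $|a|>0$ nor $b>0$ implies (G1), even when $b\ge0$ and $b+\frac12\operatorname{div}a\ge0$. The conjecture for $|a|+b>0$ fails already on a square.*

(b) *The factor $\kappa$ in Theorem 1 cannot be replaced by $o(K)$.*

(c) *Consider indicators $\widehat\eta_T$ that depend on $f$ and the Galerkin solution only through their restrictions to $\omega_T$. On the unit square, with $a=(1,0)$, $b=0$ and a uniform mesh of spacing $h=\sqrt\varepsilon$, suppose that for all $f$*
$$\|e\|_\infty\le C_1\max_T\widehat\eta_T,\qquad \max_T\widehat\eta_T\le C_2\big(\|e\|_\infty+h\|f\|_\infty\big).$$
*Then $C_1C_2\gtrsim\varepsilon^{-1/2}$ for small $\varepsilon$.*

### Method

We extend the dual solution by zero. The boundary then contributes only a measure of bounded mass. This is a classical idea from potential theory; compare [BP]. In the whole space we use a parametrix frozen along the flow, as in [DM]. Related whole-space smoothing estimates, uniform in $\varepsilon$, are due to Hmidi [H]. The proof of Theorem 2 also uses one-sided kernels with vanishing moments, as in [R].

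## 3. Dual solutions are superpositions of Gaussians

Call $v\in H_0^1(\Omega)$ a *dual solution* if
$$\mathcal B(w,v)=(w,g)\qquad\text{for all }w\in H_0^1(\Omega),$$
for some $g\in L^\infty(\Omega)$ with $\|g\|_1\le1$. We always extend $v$ by zero. Duality gives
$$\|v\|_1\le K,\qquad \|e\|_\infty=\sup_{v\text{ dual solution}}\langle\mathcal R,v\rangle. \tag{5}$$
On $\mathbb R^n$, let
$$M=-\varepsilon\Delta-a\cdot\nabla+\lambda,\qquad\lambda=2n\Lambda .$$
We write $\|\cdot\|_{\mathcal M}$ for the total variation of a measure.

**Lemma 6.** *If $v$ is a dual solution, then $Mv$ is a finite measure on $\mathbb R^n$, and $\|Mv\|_{\mathcal M}\lesssim\kappa$.*

*Proof.* Let $\mathcal B_0(w,v)=\varepsilon(\nabla w,\nabla v)+(a\cdot\nabla w,v)$ and $\varphi\in C_c^\infty(\mathbb R^n)$. By solvability of the Dirichlet problem and the weak maximum principle [GT, Theorems 8.3 and 8.1], there is $w\in\varphi+H_0^1(\Omega)$ with $\mathcal B_0(w,\cdot)=0$ on $H_0^1(\Omega)$ and $\|w\|_\infty\le\|\varphi\|_\infty$. Hence
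$$|\mathcal B_0(\varphi,v)|=|\mathcal B_0(\varphi-w,v)|=|(\varphi-w,g-cv)|\lesssim\kappa\|\varphi\|_\infty .$$
Since $\langle Mv,\varphi\rangle=\mathcal B_0(\varphi,v)+((\lambda+\operatorname{div}a)v,\varphi)$, the Riesz representation theorem finishes the proof. ∎

Define
$$H_t(y)=(4\pi\varepsilon t)^{-n/2}e^{-|y|^2/(4\varepsilon t)},\qquad \Gamma_{t,z}(y)=H_t(y-X_tz).$$
Note that $\|D^j\Gamma_{t,z}\|_1=C_j(\varepsilon t)^{-j/2}$.

**Lemma 7.** *Let $w\in W^{1,1}(\mathbb R^n)$, and suppose $Mw$ is a finite measure. There is a signed measure $m$ with $\|m\|_{\mathcal M}\le2\|Mw\|_{\mathcal M}$ and*
$$w=\int_{\mathbb R^n}\int_0^\infty e^{-\lambda t}\,\Gamma_{t,z}\,dt\,dm(z). \tag{6}$$

*Proof.* Put $Z_{t,z}=(a(X_tz)-a)\cdot\nabla\Gamma_{t,z}$. Then
$$|Z_{t,z}(y)|\le\Lambda\frac{|y-X_tz|^2}{2\varepsilon t}\Gamma_{t,z}(y),\qquad\text{so}\qquad\|Z_{t,z}\|_1\le n\Lambda .$$
Since $\partial_t\Gamma_{t,z}=\varepsilon\Delta\Gamma_{t,z}+a(X_tz)\cdot\nabla\Gamma_{t,z}$, we have for $\tau>0$
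$$M\int_\tau^\infty e^{-\lambda t}\Gamma_{t,z}\,dt=e^{-\lambda\tau}\Gamma_{\tau,z}+\int_\tau^\infty e^{-\lambda t}Z_{t,z}\,dt. \tag{7}$$
As $\tau\to0$, the integral on the left converges in $W^{1,1}$, and $\Gamma_{\tau,z}\to\delta_z$. Thus, for any finite measure $m$, the right side $\widetilde w$ of (6) lies in $W^{1,1}$ and satisfies
$$M\widetilde w=m+\mathcal Zm,\qquad \mathcal Zm=\iint e^{-\lambda t}Z_{t,z}\,dt\,dm(z).$$
On finite measures, $\mathcal Z$ has norm at most $n\Lambda/\lambda=\frac12$. Choose $m=(1+\mathcal Z)^{-1}Mw$.

The difference $d=w-\widetilde w\in W^{1,1}$ then satisfies $Md=0$, so $\Delta d\in L^1$. Kato's inequality $\Delta|d|\ge\operatorname{sgn}(d)\Delta d$ [K] gives
$$\varepsilon\Delta|d|\ge\lambda|d|-a\cdot\nabla|d|$$
in distributions. Testing with dilated cutoffs that tend to $1$ yields $\int(\lambda+\operatorname{div}a)|d|\le0$. Since $\lambda+\operatorname{div}a\ge n\Lambda$, we obtain $d=0$. ∎

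For Theorem 3 we need slightly more than $L^1$ bounds. Fix $q\ge1$ with $\gamma:=n-n/q<1$, and define the norm
$$[F]_r=\int_{\mathbb R^n}\Big(\frac1{|B(y,r)|}\int_{B(y,r)}|F|^q\Big)^{1/q}dy .$$
It dominates $\|F\|_1$ and equals it when $q=1$. Theorems 1 and 2 use only $q=1$.

**Lemma 8.** *Let $v$ be a dual solution and $0<r\le\sqrt\varepsilon$. Then $v=v'+v''$ on $\mathbb R^n$, where*
$$[v]_r+\sqrt\varepsilon\,[\nabla v]_r+\frac\varepsilon r[\nabla v']_r+\varepsilon r[D^3v'']_r\lesssim\kappa, \tag{8}$$
$$\varepsilon[D^2v'']_r+[a\cdot\nabla v'']_r\lesssim\kappa\big(1+\ln(\sqrt\varepsilon/r)\big). \tag{9}$$

*Proof.* Put $s=\sqrt{\varepsilon t}$. The functions $s^j|D^j\Gamma_{t,z}|$, $j\le3$, and $|Z_{t,z}|$ are bounded by a constant times a translate of $F(y)=s^{-n}e^{-|y|^2/(8s^2)}$. We claim that
$$[F]_r\lesssim\max\{1,r/s\}^\gamma .$$
If $s\ge r$, bound each average by the supremum over $B(y,s)$ and integrate. If $s<r$, the centres $|y|\le2r$ contribute at most $Cr^{n-n/q}\|F\|_q\lesssim(r/s)^\gamma$. For the other centres, the average is at most $s^{-n}e^{-|y|^2/(32s^2)}$, whose integral is bounded. This proves the claim.

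By Lemmas 6 and 7, $v$ has the form (6) with $\|m\|_{\mathcal M}\lesssim\kappa$. Put $\tau=r^2/\varepsilon\le1$. Let $v'$ and $v''$ be the contributions of $t<\tau$ and $t>\tau$. Minkowski's inequality and $dt=2s\,ds/\varepsilon$ give
$$[D^jv']_r\lesssim\frac\kappa\varepsilon\int_0^rs^{1-j}(r/s)^\gamma\,ds\lesssim\frac{\kappa r^{2-j}}\varepsilon\qquad(j=0,1),$$
$$[D^jv'']_r\lesssim\kappa\int_\tau^\infty e^{-\lambda t}(\varepsilon t)^{-j/2}\,dt\qquad(0\le j\le3).$$
These imply (8) and the first bound in (9). By (7), $[Mv'']_r\lesssim\kappa$. The second bound in (9) follows from $a\cdot\nabla v''=\lambda v''-\varepsilon\Delta v''-Mv''$. ∎

## 4. Proof of Theorem 1

### Interpolation

Let $I$ be the degree-$p$ Scott–Zhang operator [SZ] on $W^{1,1}(\Omega)$. We average over a boundary face at each boundary node, and over an adjacent element at every other node. The standard approximation bound is
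$$A_T(w):=\|w-Iw\|_{1,T}+h_T\|\nabla(w-Iw)\|_{1,T}\lesssim h_T^j\|D^jw\|_{1,\omega_T},\quad1\le j\le p+1. \tag{10}$$
It requires no boundary condition on $w$. If $w\in H_0^1(\Omega)$, all face averages vanish, so $Iw\in S_h$ and $\|Iw\|_{1,T}\lesssim\|w\|_{1,\omega_T}$.

Define the seminorm
$$\Sigma(w)=\sum_{h_T\le\sqrt\varepsilon}\varepsilon h_T^{-2}A_T(w).$$
We claim that, for $w\in H_0^1(\Omega)$,
$$|\langle\mathcal R,w-Iw\rangle|\lesssim\eta_\ell\big(\|w\|_1+\sqrt\varepsilon\|\nabla w\|_1+\ell^{-1}\Sigma(w)\big). \tag{11}$$
By (1) and the scaled trace inequality, the left side is at most
$$C\eta_\ell\sum_T\big(\alpha_T^{-1}\|w-Iw\|_{1,T}+\varepsilon\beta_T^{-1}h_T^{-1}A_T(w)\big).$$
If $\alpha_T=1$, the first term is $\lesssim\|w\|_{1,\omega_T}$. If $\beta_T=\sqrt\varepsilon$, the second is $\lesssim\sqrt\varepsilon\|\nabla w\|_{1,\omega_T}$. In each remaining case $h_T\le\sqrt\varepsilon$, and the term concerned is at most $\ell^{-1}\varepsilon h_T^{-2}A_T(w)$. Bounded overlap of the patches gives (11).

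### Upper bounds for the error

Let $v$ be a dual solution. Split it by Lemma 8 with $r=\min\{\underline h,\sqrt\varepsilon\}$. Apply (10) to $v'$ with $j=1$ and to $v''$ with $j=2$:
$$\Sigma(v)\lesssim\frac\varepsilon r\|\nabla v'\|_1+\varepsilon\|D^2v''\|_1\lesssim\kappa\ell_1. \tag{12}$$

If $p\ge2$, we may instead treat each class $r_{k+1}<h_T\le r_k$ separately. Use the splitting with $r=r_k$, and take $j=3$ for $v''$. The class contributes at most
$$C\Big(\frac\varepsilon{r_k}\|\nabla v'\|_1+\varepsilon r_k\|D^3v''\|_1\Big)\lesssim\kappa .$$
Hence $\Sigma(v)\lesssim\kappa\ell_2$.

For the Galerkin method, $\langle\mathcal R,Iv\rangle=0$. So (5), (8) and (11) give $\|e\|_\infty\lesssim\kappa\eta_\ell$.

For $\varphi\in C_c^\infty(\Omega)$, (10) gives $\Sigma(\varphi)\lesssim\varepsilon\|D^2\varphi\|_1$. Therefore $\|\mathcal R\|_-\lesssim\eta_\ell$ by (11). The identity $\langle\mathcal R-a\cdot\nabla e,\varphi\rangle=(e,c\varphi-\varepsilon\Delta\varphi)$ shows that
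$$\|\mathcal R-a\cdot\nabla e\|_-\lesssim\|e\|_\infty. \tag{13}$$
Since also $\operatorname{osc}_\ell\lesssim\eta_\ell$, the first inequality in (a) follows.

For (b), take $\ell=\ell_1$. In addition to (11), we must bound
$$|\langle\mathcal R,Iv\rangle|\le\eta_\ell\sum_T\delta_T\alpha_T^{-1}\|a\cdot\nabla Iv\|_{1,T}.$$
If $\alpha_T=1$, an inverse inequality bounds the summand by $C\|v\|_{1,\omega_T}$. Otherwise write $Iv=v''+v'-(v-Iv)$, with the splitting used in (12). The summand is then at most
$$C\ell^{-1}\Big(\|a\cdot\nabla v''\|_{1,T}+\frac\varepsilon r\|\nabla v'\|_{1,T}+\varepsilon h_T^{-2}A_T(v)\Big).$$
By (8), (9) and (12), the sum is $\lesssim\kappa$. This proves (b).

### Lower bound for the error

Here $u_h\in S_h$ is arbitrary. We use bubble functions, compressed near faces as in [V, DK, DFK]. For an element or face $S$, let $\chi_S$ be an affine copy of a fixed nonzero, nonnegative smooth function with compact support in the interior of the reference simplex. The estimates below are trivial when the normalizing denominator vanishes.

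Put $\varphi_T=\chi_TR_T/\|R_T\|_{1,T}$. Scaling and equivalence of norms on polynomials give $\int_TR_T\varphi_T\gtrsim\|R_T\|_{\infty,T}$. Hence, for $j\le2$,
$$\|D^j\varphi_T\|_1\lesssim h_T^{-j},\qquad \|R\|_{\infty,T}\lesssim|\langle\mathcal R,\varphi_T\rangle|+\|R-R_T\|_{\infty,T}. \tag{14}$$

For a face $E=T\cap T'$, choose orthonormal coordinates with $E\subset\{y_n=0\}$. For $0<d\le h_T$, put
$$\varphi_E(y)=\chi_E(y')J(y')\,\theta(y_n/d)/\|J\|_{1,E}.$$
Here $\theta$ is a fixed smooth cutoff with $\theta(0)=1$. By shape regularity, its support can be chosen so small that $\varphi_E$ is supported in the interior of $T\cup T'$. Since $\int_EJ\varphi_E\gtrsim\|J\|_{\infty,E}$, scaling and (1) give
$$\|D^j\varphi_E\|_1\lesssim d^{1-j},\qquad \varepsilon\|J\|_{\infty,E}\lesssim|\langle\mathcal R,\varphi_E\rangle|+d\|R\|_{\infty,T\cup T'}. \tag{15}$$

Take $d=\min\{h_T,\sqrt\varepsilon\}$. Then
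$$\alpha_T\|\varphi_T\|_+\lesssim\ell,\qquad\frac{\beta_T}\varepsilon\|\varphi_E\|_+\lesssim\frac{\beta_T}d\le\ell,\qquad\frac{\beta_Td}\varepsilon\le\alpha_T\lesssim\alpha_{T'}.$$
Thus (14) and (15) give $\eta_\ell\lesssim\ell\|\mathcal R\|_-+\operatorname{osc}_\ell$. Now apply (13). ∎

## 5. Proof of Theorem 2

**Step 1: the first inequality in (2).** For an admissible arc, let $\varphi^s=\phi_{r_k}(\cdot-X_sz)$. This function belongs to $W^{2,\infty}$, has compact support in $\Omega$, and satisfies
$$L^*\varphi^s=-\partial_s\varphi^s-\varepsilon\Delta\varphi^s+(a(X_sz)-a)\cdot\nabla\varphi^s+b\varphi^s .$$
The last three terms have $L^1$ norm $\lesssim\varepsilon r_k^{-2}+1\lesssim4^k$. Therefore
$$\Big|\int_0^t\mathcal R_k(X_sz)\,ds\Big|=\Big|\Big(e,\int_0^tL^*\varphi^s\,ds\Big)\Big|\le(2+C4^kt)\|e\|_\infty\lesssim\|e\|_\infty .$$
Only the values of $e$ in the tube swept out by the supports are used.

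**Step 2: integration along streamlines.** We show that
$$\Big|\int\mathcal R_kw\Big|\lesssim\Theta_k\big(4^k\|w\|_1+\|a\cdot\nabla w\|_1\big)\qquad\text{for }w\in C_c^\infty(\Omega_k). \tag{16}$$
The function $\mathcal R_k$ is bounded and continuous, since $\mathcal R\in H^{-1}(\Omega)$. Let $\tau=4^{-k}$, and let $t(z)\in(0,\infty]$ be the first exit time of $X_sz$ from $\Omega_k$. Define the measurable function
$$V(z)=\int_0^{t(z)}e^{-s/\tau}\mathcal R_k(X_sz)\,ds .$$
By subdivision, the integral of $\mathcal R_k$ over any arc of duration $s$ in $\Omega_k$ is at most $(1+s/\tau)\Theta_k$ in modulus. Integration by parts in $s$ gives $|V|\le2\Theta_k$.

For $z\in\operatorname{supp}w$ and small $\delta>0$,
$$V(X_\delta z)=e^{\delta/\tau}\Big(V(z)-\int_0^\delta e^{-s/\tau}\mathcal R_k(X_sz)\,ds\Big).$$
Consequently,
$$\int\mathcal R_kw=\frac1\tau\int Vw-\lim_{\delta\downarrow0}\frac1\delta\int(V\circ X_\delta-V)\,w .$$
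The maps $X_{\pm\delta}$ have Lipschitz constant at most $e^{\Lambda\delta}$, so their Jacobians are $1+O(\delta)$. After a change of variables, the last integral equals
$$\int V\,\big((w\circ X_{-\delta})\,|\det DX_{-\delta}|-w\big).$$
The limit is therefore at most $\|V\|_\infty(\|a\cdot\nabla w\|_1+C\|w\|_1)$ in modulus. This proves (16).

**Step 3: localization.** Since $\Omega$ is Lipschitz, there are $r_*>0$ and a finite smooth partition of unity on $\overline\Omega$ with the following property. For each member $\chi\in C_c^\infty(\mathbb R^n)$, there is a vector $\xi$ such that
$$(\overline\Omega\cap\operatorname{supp}\chi)+r(\xi+4Q)\subset\Omega\qquad(0<r\le r_*). \tag{17}$$
Near the boundary, one chooses $\xi$ so that $\xi+4Q$ lies in the local interior cone.

Let $v$ be a dual solution and $w=\chi v$. Then
$$Mw=\chi Mv-2\varepsilon\nabla\chi\cdot\nabla v-(\varepsilon\Delta\chi+a\cdot\nabla\chi)v .$$
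Lemmas 6 and 8 give
$$\|Mw\|_{\mathcal M}+\|w\|_1+\sqrt\varepsilon\|\nabla w\|_1\lesssim\kappa. \tag{18}$$
By (5), it suffices to prove $|\langle\mathcal R,w\rangle|\lesssim\kappa\sum_k\Theta_k$.

**Step 4: a decomposition supported inside $\Omega$.** Choose $\psi\in C_c^\infty$, supported in $\xi+Q$, such that $\Psi=\phi*\psi$ has integral one and vanishing moments of orders one and two. This is possible because finitely many moments of $\psi$ can be prescribed freely, and they determine those of $\Psi$ by a triangular system with unit diagonal.

The function $(1_Q)_2$ is the average of the translates of $1_Q$ by the vertices of $Q$. Hence $\phi_2=\phi*\sigma$, where $\sigma$ is a probability measure supported in $3Q$. Thus
$$\Psi-\Psi_2=\phi*\nu,\qquad\nu=\psi-\sigma*\psi_2 .$$
The moments of $\nu$ of order at most two vanish, since those of $\Psi-\Psi_2$ do. Also,
$$\operatorname{supp}\nu+3Q\subset(\xi+4Q)\cup2(\xi+4Q).$$

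Let $k_0$ be the least index with $r_{k_0}\le r_*$, so that $4^{k_0}\lesssim1$. Define
$$w^{k_0}=\psi_{r_{k_0}}*w,\qquad w^k=\nu_{r_k}*w\quad(k>k_0).$$
By (17), $w^k\in C_c^\infty(\Omega_k)$. The sum $\sum_{k=k_0}^j\phi_{r_k}*w^k$ telescopes to $\Psi_{r_j}*w$, which tends to $w$ in $H_0^1(\Omega)$. Hence
$$\langle\mathcal R,w\rangle=\sum_{k\ge k_0}\int\mathcal R_kw^k .$$
By (16), the proof of (2) will be complete once we show
$$4^k\|w^k\|_1+\|a\cdot\nabla w^k\|_1\lesssim\kappa. \tag{19}$$

**Step 5: proof of (19).** Let $k>k_0$ and $r=r_k$. Taylor's formula and the vanishing moments give
$$\|\nu_r*\Gamma_{t,z}\|_1\lesssim\min\{1,r^3(\varepsilon t)^{-3/2}\}.$$
The right side has integral $3r^2/\varepsilon$ over $t>0$. The same bound holds with $\Delta\nu$ in place of $\nu$. Lemma 7 and (18) therefore give
$$4^k\|w^k\|_1+\varepsilon\|\Delta w^k\|_1\lesssim\kappa. \tag{20}$$
Convolving the identity $a\cdot\nabla w=\lambda w-\varepsilon\Delta w-Mw$ with $\nu_r$ now gives $\|\nu_r*(a\cdot\nabla w)\|_1\lesssim\kappa$. Finally,
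$$\big(a\cdot\nabla w^k-\nu_r*(a\cdot\nabla w)\big)(z)=\int\nu_r(z-y)\,(a(z)-a(y))\cdot\nabla w(y)\,dy .$$
This has $L^1$ norm $\lesssim r\|\nabla w\|_1\lesssim\kappa$, which proves (19) for $k>k_0$.

For $k=k_0$, (20) follows directly from Young's inequality and $4^{k_0}\lesssim1$. The rest of the argument is the same, with $\psi$ in place of $\nu$.

**Step 6: proof of (3).** If $r_k\le\underline h$, shape regularity implies that a cube of side $3r_k$ meets a bounded number of elements. Each face meets the cube in area $\lesssim r_k^{n-1}$. So (1) gives $|\mathcal R_k|\lesssim\|R\|_\infty+\varepsilon r_k^{-1}\|J\|_\infty$, and hence
$$\Theta_k\lesssim\frac{r_k^2}\varepsilon\|R\|_\infty+r_k\|J\|_\infty .$$
Summing over $k>N$ and using (2) proves the first inequality in (3).

For the second, $N+1\lesssim\ell_h$ and (2) give $\sum_{k\le N}\Theta_k\lesssim\ell_h\|e\|_\infty$. Take $d=r_N$ in (15). Since $r_N\le\min\{\varepsilon,\underline h\}$,
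$$\|L^*\varphi_T\|_1\lesssim\varepsilon r_N^{-2},\qquad\|L^*\varphi_E\|_1\lesssim\varepsilon r_N^{-1}.$$
Using $\langle\mathcal R,\varphi\rangle=(e,L^*\varphi)$ in (14) and (15), we obtain
$$\frac{r_N^2}\varepsilon\|R\|_\infty+r_N\|J\|_\infty\lesssim\|e\|_\infty+\frac{r_N^2}\varepsilon\max_T\|R-R_T\|_{\infty,T}.$$
This completes the proof. ∎

## 6. Proof of Theorem 3

Take $q=5/4$ in Lemma 8, so that $\gamma=n/5<1$. We use the following classical regularity result. On a Lipschitz polygon or three-dimensional polyhedron, convex or not,
$$w\in H_0^1(\Omega),\ \ \Delta w\in L^{5/4}(\Omega)\quad\Longrightarrow\quad\|D^2w\|_{5/4}\le C_\Omega\|\Delta w\|_{5/4}. \tag{21}$$
See [Gr, §4.4] for $n=2$, and [Da] or [MR, §4.3] for $n=3$.

Let $v=v_\delta$ be the dual solution whose datum is the normalized indicator of $B(x,\delta)\subset\Omega$. We prove the bounds uniformly for small $\delta$, and then pass to the limit.

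**First derivatives.** Bound (G1) follows from (8). Lemma 8 with $r=\varepsilon$ gives the bound for $a\cdot\nabla v$. With $s=\sqrt{\varepsilon t}$,
$$\|\nabla\Gamma_{t,z}\|_{1,B(x,\rho)}\lesssim s^{-1}\min\{1,(\rho/s)^n\}.$$
Hence (6) gives (G2):
$$\|\nabla v\|_{1,B(x,\rho)}\lesssim\frac\kappa\varepsilon\int_0^\infty\min\{1,(\rho/s)^n\}\,ds\lesssim\frac{\kappa\rho}\varepsilon .$$

**Second derivatives.** Let $U=\Omega\setminus\overline{B(x,\rho)}$, $r=\min\{\rho/4,\varepsilon\}$ and $\delta<r$. Split $v$ at scale $r$ by Lemma 8.

Suppose that $B(y,r/4)$ meets $U$, and put $B=B(y,r)$. Then $B$ misses $B(x,\delta)$, so
$$\varepsilon\Delta v=bv-a\cdot\nabla v\quad\text{in }B\cap\Omega .$$
Choose an affine function $\pi$ as follows.

- If $B(y,r/2)\subset\Omega$, require $v-\pi$ and its gradient to have mean zero on $B$.
- Otherwise take $\pi=0$. In this case $|B\setminus\Omega|\gtrsim|B|$, and both $v$ and $\nabla v$ vanish almost everywhere on $B\setminus\Omega$.

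In either case, Poincaré's inequality gives
$$r^{-1}\|v-\pi\|_{q,B}+\|\nabla(v-\pi)\|_{q,B}\lesssim\inf_{\xi\in\mathbb R^n}\|\nabla v-\xi\|_{q,B}\lesssim\|\nabla v'\|_{q,B}+r\|D^2v''\|_{q,B}.$$

Let $\zeta$ be a standard cutoff supported in $B(y,r/2)$ and equal to one on $B(y,r/4)$. Apply (21) to $\zeta(v-\pi)\in H_0^1(\Omega)$. Since $r\le\varepsilon$, we have $|a\cdot\nabla v'|\lesssim\varepsilon r^{-1}|\nabla v'|$, and so
$$\varepsilon\|D^2v\|_{q,U\cap B(y,r/4)}\lesssim\|v\|_{q,B}+\|a\cdot\nabla v''\|_{q,B}+\frac\varepsilon r\|\nabla v'\|_{q,B}+\varepsilon\|D^2v''\|_{q,B}.$$
Multiply by $r^{-n/q}$ and integrate over $y$. By Lemma 8,
$$\varepsilon[1_UD^2v]_{r/4}\lesssim\kappa\big(1+\ln(\sqrt\varepsilon/r)\big)\lesssim\kappa\big(\ln(2+\varepsilon/\rho)+|\ln\varepsilon|\big).$$
This implies (G3) for $v$.

**The limit.** For $f\in L^2$ and $n\le3$, interior $H^2$ regularity shows that $L^{-1}f$ is continuous at $x$, and that its value there is a bounded functional of $f$. This functional is represented by $G$. Thus $v_\delta\rightharpoonup G$ in $L^2$.

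For fixed $r$, the norm $[\cdot]_r$ dominates a multiple of the $L^q$ norm. So $\nabla v_\delta$ and $D^2v_\delta$ are bounded in $L^q(\Omega)$ and $L^q(U)$, respectively. They therefore converge weakly to the corresponding derivatives of $G$. All the bounds pass to the limit by lower semicontinuity. ∎

## 7. Stability and counterexamples

### Proof of Proposition 4

We construct a barrier by averaging along the flow; compare [DEF].

Extend $c_0$ to a Lipschitz function on $\mathbb R^n$. For $j\in\mathbb N$, put
$$F=c_0+j\operatorname{dist}(\cdot,\overline\Omega),\qquad \overline F(z)=\frac1{t_0}\int_0^{t_0}F(X_tz)\,dt .$$
The open sets $\{\overline F>0\}$ increase with $j$, and by (4) they cover $\overline\Omega$. By compactness, we can fix $j$ and $\mu>0$ such that $\overline F\ge3\mu$ on $\overline\Omega$.

The Lipschitz function
$$\Phi_0(z)=-\int_0^{t_0}(1-t/t_0)F(X_tz)\,dt$$
satisfies $a\cdot\nabla\Phi_0=\overline F-F$ almost everywhere. The right side is continuous and $a$ is Lipschitz. So a sufficiently fine mollification $\Phi$ of $\Phi_0$ satisfies $a\cdot\nabla\Phi+c\ge2\mu$ in $\Omega$. Now
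$$e^{-\Phi}L(e^\Phi w)=-\varepsilon\Delta w+(a-2\varepsilon\nabla\Phi)\cdot\nabla w+\big(c+a\cdot\nabla\Phi-\varepsilon\Delta\Phi-\varepsilon|\nabla\Phi|^2\big)w .$$
For $\varepsilon$ below some $\varepsilon_0>0$, the zero-order coefficient is at least $\mu$. The maximum principle gives unique solvability and $K\le\mu^{-1}e^{2\|\Phi\|_{\infty,\Omega}}$.

If $b+\frac12\operatorname{div}a\ge0$ and $\varepsilon\ge\varepsilon_0$, then $\mathcal B(w,w)\ge\varepsilon_0\|\nabla w\|_2^2$. Together with $\|u\|_\infty\le C(\|u\|_2+\|f\|_\infty)$ [GT, Theorem 8.15], this bounds $K$ on $[\varepsilon_0,1]$.

In case 1, take $c_0$ constant. In case 2, compactness gives a time $t_0$ for which no arc of duration $t_0$ stays in $\overline\Omega$, so (4) is vacuous.

In case 3, a trajectory that stays in $\overline\Omega$ would produce a periodic orbit there, by the Poincaré–Bendixson theorem. That orbit encloses a zero of $a$. The zero lies in $\overline\Omega$ by simple connectivity, a contradiction. So case 2 applies. ∎

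### Proof of Proposition 5

**(a)** On $(-2,2)^2\setminus[-1,1]^2$, take $a=(-y_2,y_1)$ and $b=0$. A fixed nonzero radial function $w\in C_c^\infty(\Omega)$ satisfies $Lw=-\varepsilon\Delta w$. Hence $K\gtrsim\varepsilon^{-1}$, although $|a|>0$.

On $(-1,1)^2$, take $a=-y$ and $b=3/2$. Then $b+\frac12\operatorname{div}a=\frac12$ and $L=-\varepsilon\Delta-y\cdot\nabla-\frac12$. The function $W=H_t*|y|^{-1/2}$ satisfies $\partial_tW=\varepsilon\Delta W$. By homogeneity,
$$y\cdot\nabla W+2t\,\partial_tW=-\tfrac12W .$$
Thus $w=W|_{t=1/2}$ satisfies $Lw=0$ and $w(0)=C\varepsilon^{-1/4}$. Away from the origin, $w$ and $\nabla w$ are bounded uniformly in $\varepsilon$. For a fixed cutoff $\zeta\in C_c^\infty(\Omega)$ equal to one near the origin, $\|L(\zeta w)\|_\infty\lesssim1$. Therefore $K\gtrsim\varepsilon^{-1/4}$.

**(b)** In the last example, use linear elements on a mesh of two triangles. Then $S_h=\{0\}$, $e=u$ and $\eta_\ell\le\|f\|_\infty$. The reliability constant is at least $K$.

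**(c)** Use squares of side $h$, cut by parallel diagonals. Fix a nonzero, nonnegative $\theta\in C_c^\infty(0,1)$, and put $\vartheta(y)=\theta(y_2/h)$. Let $f=\vartheta-\Pi\vartheta$, where $\Pi$ is the elementwise $L^2$ projection onto $\mathbb P^p$. Then $\|f\|_\infty\lesssim1$. The Galerkin solution is zero for $f$, and also for every truncation $f1_{\omega_T}$.

On each triangle in the bottom row, $\int_Tf\vartheta=\|f\|_{2,T}^2\gtrsim h^2$, because $\theta$ is not a polynomial. Hence $\varphi=h^{-1}\theta(y_1)\vartheta(y)$ satisfies $(f,\varphi)\gtrsim1$ for small $h$. Since $\varepsilon=h^2$, we also have $\|L^*\varphi\|_1\lesssim1$. The identity $(f,\varphi)=(u,L^*\varphi)$ shows that the error for $f$ is $\gtrsim1$.

The truncation $f1_{\omega_T}$ is supported where $y_1$ lies in an interval $D$ of length $3h$. Define $W$ by
$$W(0)=0,\qquad W'(s)=\varepsilon^{-1}\int_s^\infty e^{(s-t)/\varepsilon}1_D(t)\,dt .$$
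Then $-\varepsilon W''+W'=1_D$, and $0\le W\le3h$ on $[0,1]$. Comparison with $\|f\|_\infty W(y_1)$ shows that the error for $f1_{\omega_T}$ is $\lesssim h$.

The indicator $\widehat\eta_T$ is the same for $f$ and $f1_{\omega_T}$. So $\widehat\eta_T\lesssim C_2h$ for every $T$, and reliability for $f$ gives $1\lesssim C_1C_2h$. ∎

## References

- **[BP]** H. Brezis, A. C. Ponce, Kato's inequality up to the boundary, *Commun. Contemp. Math.* 10 (2008).
- **[Da]** M. Dauge, Neumann and mixed problems on curvilinear polyhedra, *Integral Equations Operator Theory* 15 (1992).
- **[DEF]** A. Devinatz, R. Ellis, A. Friedman, The asymptotic behavior of the first real eigenvalue of second order elliptic operators with a small parameter in the highest derivatives, II, *Indiana Univ. Math. J.* 23 (1974).
- **[DFK]** A. Demlow, S. Franz, N. Kopteva, Maximum norm a posteriori error estimates for convection–diffusion problems, *IMA J. Numer. Anal.* 43 (2023); arXiv:2207.08251.
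- **[DK]** A. Demlow, N. Kopteva, Maximum-norm a posteriori error estimates for singularly perturbed elliptic reaction-diffusion problems, *Numer. Math.* 133 (2016).
- **[DM]** F. Delarue, S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations, *J. Funct. Anal.* 259 (2010).
- **[FK]** S. Franz, N. Kopteva, Green's function estimates for a singularly perturbed convection–diffusion problem, *J. Differential Equations* 252 (2012). Extended version: arXiv:2212.11916. Three dimensions: arXiv:1103.2948. Sharpness: arXiv:1102.4520.
- **[Gr]** P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[H]** T. Hmidi, Régularité höldérienne des poches de tourbillon visqueuses, *J. Math. Pures Appl.* 84 (2005).
- **[K]** T. Kato, Schrödinger operators with singular potentials, *Israel J. Math.* 13 (1972).
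- **[MR]** V. Maz'ya, J. Rossmann, *Elliptic Equations in Polyhedral Domains*, AMS, 2010.
- **[R]** V. S. Rychkov, On restrictions and extensions of the Besov and Triebel–Lizorkin spaces with respect to Lipschitz domains, *J. London Math. Soc.* 60 (1999).
- **[SZ]** L. R. Scott, S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, *Math. Comp.* 54 (1990).
- **[V]** R. Verfürth, Robust a posteriori error estimates for stationary convection-diffusion equations, *SIAM J. Numer. Anal.* 43 (2005).
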